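# Rings and images of the Horndeski hairy black hole with unknown emission: uniqueness and exact degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the face-on image of an optically thin disk determines the hair of the static Horndeski black hole when the mass and the emission profile are both unknown. We first compute the log-periodic spectrum of the total intensity at the critical curve. From it we prove that a single image fixes the mass, the hair and the entire emission profile throughout the range $-2M\le h\le 0$. The profiles need only have one-sided limits, and bounded variation near the photon sphere. The true profile must also obey a nonresonance condition, which is generic and holds for the three standard emission models. We then show that regularity cannot be dropped. Every hairy black hole and the Schwarzschild black hole with the same critical curve admit bounded nonnegative profiles whose images coincide exactly, including all photon rings. Consequently, recovery of the hair is stable under a bound on the variation of the emission, but unstable under a bound on its brightness alone. For static spherical accretion, the degeneracy is exact even for analytic emissivities.

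## I. Introduction

Scalar-tensor theories are a natural setting for testing the no-hair property of black holes. Within Horndeski gravity [1], a static hairy solution was obtained in [2]:

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f(r)=1-\frac{2M}{r}+\frac hr\ln\frac{r}{2M}. \tag{1}
$$

We take $M>0$ and $-2M\le h\le0$. The event horizon is then at $r=2M$. The case $h=0$ is Schwarzschild, and $h=-2M$ is extremal.

The Event Horizon Telescope [3] has made the images of such metrics a subject of observation. A thin disk appears as a direct image overlaid with an infinite sequence of lensed rings [4,5]. Wang, Kuang, Meng, Wang and Wu [6] ray-traced these images for (1), using three prescribed emission profiles and three values of $h/M$. They found that the hair widens the rings and redistributes their brightness. They argued that the image can therefore distinguish (1) from Schwarzschild, without degeneracy with the mass.

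An observer, however, does not know the emission profile. This difficulty has been studied with parametrized emission models [7–9]. For a library of synchrotron disks, Urso et al. [9] found that the first photon ring reveals small geometric deviations if the mass-to-distance ratio is known to about 2%. Another approach uses the self-similarity of the rings, which is governed by a Lyapunov exponent $\gamma$ [10,11]. It infers $\gamma$ from the radii or widths of individually identified rings [12–14], although these can overlap one another and the direct image [15]. Exact uniqueness and degeneracy results are known for the shadow outline [16–18], and [17] also constructs metrics with identical lensing. We know of no such result for the total intensity of a face-on disk whose profile is a free function.

The aim of this paper is to prove results of this kind for (1).

1. One image determines $M$, $h$ and the profile, under the mild conditions of Theorem 4. No ring has to be identified or separated. This extends the comparison in [6] to every allowed hair, an unknown mass and an unknown profile.
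2. For merely bounded profiles, any two members of the family with the same critical curve can have exactly the same image (Theorem 7). Smooth profiles come arbitrarily close to doing so.

We borrow the strong-deflection expansion [19], the idea of discrete scaling near the critical curve [10,11], and the Mellin method for detecting log-periodic terms [20].

The paper is organized as follows. Section II treats the light rays. Section III proves the uniqueness and degeneracy theorems for thin disks. Section IV treats static spherical accretion, and Section V concludes. One estimate is proved in the Appendix.

## II. Light rays around the hairy black hole

We trace a ray of impact parameter $b$ backward from infinity. A prime denotes the derivative with respect to the swept angle $\phi$. With $u=1/r$ and $V=u^2f$, the orbit equations are

$$
u'^2=b^{-2}-V,\qquad u''=-u(1-g),\qquad g=u\left[3M+\frac h2+\frac{3h}{2}\ln(2Mu)\right]. \tag{2}
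$$

The function $g$ is concave in $u$. It vanishes at $u=0$ and equals $3/2+h/4M\ge1$ at the horizon. For $h<0$ put $\eta=-h/2M\in(0,1]$. Since $1/\eta+\ln\eta\ge1$,

$$
g\big|_{u=1/(2|h|)}=\tfrac14\left(3/\eta-1+3\ln2\eta\right)\ge\tfrac14(2+3\ln2)>1 .
$$

Hence $g-1$ has exactly one zero outside the horizon, and changes sign there. This zero is the photon sphere $r_{ph}$, and $r_{ph}>2|h|$. Define

$$
z=\frac{r_{ph}}r,\qquad p=\frac{r_{ph}}b,\qquad \kappa=-\frac{3h}{2r_{ph}}\in\left[0,\tfrac34\right).
$$

Using $g=1$ at $z=1$, Eq. (2) becomes

$$
z'^2=p^2-W(z),\qquad z''=-z(1-g),\qquad g=z(1-\kappa\ln z), \tag{3}
$$

$$
W=z^2f=z^2-\tfrac23z^3+\kappa z^3\left(\tfrac23\ln z-\tfrac29\right), \tag{4}
$$

with $z(0)=0$ and $z'(0)=p$. We have $W(1)=(3-2\kappa)/9$ and $W_{zz}(1)=-2(1-\kappa)$. The critical impact parameter and the Lyapunov exponent per half orbit are therefore

$$
b_{ph}=\frac{3r_{ph}}{\sqrt{3-2\kappa}},\qquad \gamma=\pi\lambda,\qquad \lambda=\sqrt{1-\kappa}\in\left(\tfrac12,1\right]. \tag{5}
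$$

Two consequences will be used below. First, the exponents of any two members of the family differ by a factor smaller than two. Second, $(b_{ph},\lambda)$ determines the metric:

$$
\kappa=1-\lambda^2,\qquad r_{ph}=\tfrac13b_{ph}\sqrt{1+2\lambda^2},\qquad h=-\tfrac23\kappa\,r_{ph}, \tag{6}
$$

and $2M$ is the largest zero of $f=W/z^2$.

Let $\Theta(b)$ be the total angle swept before the ray reaches the horizon or returns to infinity. For $b=b_{ph}(1+\epsilon)$ it has the strong-deflection form [19,21]

$$
\Theta=-\lambda^{-1}\ln\epsilon+\Theta_0+o(1),\qquad \epsilon\downarrow0 . \tag{7}
$$

To see this, put $w^2=W(1)-W(z)$ and $E=W(1)-p^2=2W(1)\epsilon+O(\epsilon^2)$. Then $\Theta=2\int_{\sqrt E}^{\sqrt{W(1)}}|dz/dw|\,(w^2-E)^{-1/2}dw$, with $|dz/dw|=\lambda^{-1}+O(w)$. The constant term gives the logarithm, and the remainder converges as $E\to0$.

**Lemma 1.** The angle $\Theta(b)$ increases from $0$ to $\infty$ on $(0,b_{ph})$, and decreases from $\infty$ to $\pi$ on $(b_{ph},\infty)$. At fixed $\phi\in(0,\Theta(b))$ we have $\partial r/\partial b>0$.

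*Proof.* We first show that $v=\sqrt W$ is strictly concave in $z$ outside the horizon. The sign of $v_{zz}$ is that of $(\sqrt f)_{rr}$, which is opposite to that of $Q=f_r^2-2ff_{rr}$. Now

$$
Q_r=-2ff_{rrr},\qquad r^4f_{rrr}=12M+11h-6h\ln(r/2M).
$$

The last expression is nondecreasing and eventually positive. So $Q$ may rise at first, and then it falls strictly to $0$ at infinity. Since $Q(2M)\ge0$, we get $Q>0$ for $r>2M$.

For $b<b_{ph}$, the statement about $\Theta$ is immediate from the integral of $(p^2-W)^{-1/2}$ up to the horizon. For $b>b_{ph}$, let $X$ be the inverse of $v$ on $0\le z<1$. It is strictly convex, with $X_v(0)=1$. The statement follows from (7) and $\Theta=2\int_0^{\pi/2}X_v(p\sin\vartheta)\,d\vartheta$.

Finally, let $y=\partial z/\partial p$, so that $y(0)=0$ and $y'(0)=1$. Along the ray,

$$
y''+\tfrac12W_{zz}y=0,\qquad v''+\tfrac12W_{zz}v=p^2v_{zz}.
$$

Thus $(y'v-yv')'=-p^2v_{zz}\,y$, which is positive as long as $y>0$. The Wronskian starts at zero, so $y/v$ increases and $y$ stays positive. ∎

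The logarithm in (3) causes no difficulty here, because the force is $C^1$ at $z=0$. Moreover, the angle needed to reach a small fixed $z$ is analytic in $p$. Hence $r(\phi,b)$ is analytic for $0<\phi<\Theta(b)$.

The critical ray $b=b_{ph}$ reaches a radius $r>r_{ph}$ at the angle

$$
\tau(r)=\int_0^{r_{ph}/r}\frac{dz}{\sqrt{W(1)-W(z)}} .
$$

We write $\rho(\tau)$ for the inverse function and set $r_*=\rho(\pi/2)$. For Schwarzschild, $r_*\approx4.28M$ (see the Appendix).

## III. Rings and images from a thin disk with unknown emission

### A. Classification of rays

For a face-on observer, the ray crosses the disk at the angles $\phi_m=(m-\frac12)\pi<\Theta(b)$, with $m\geq1$. The crossings $m=1$, $m=2$ and $m\ge3$ produce the direct image, the lensed ring and the photon ring.

By Lemma 1, the transfer function $r_m(b)=r(\phi_m,b)$ is an increasing analytic diffeomorphism from an interval $(b_m^-,b_m^+)$ onto $(2M,\infty)$. These intervals are nested and shrink to $b_{ph}$, and $b_1^+=\infty$. We denote the inverse by $b_m(r)$, with $b_m(2M)=b_m^-$ and $b_m(\infty)=b_m^+$. Note that $r_1(b_{ph})=r_*$.

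The observed intensity is [5,6]

$$
I(b)=\sum_mF(r_m(b)),\qquad F=f^2I_{em}. \tag{8}
$$

We call $F$ the profile. Circular motion of the emitters only replaces $f^2$ by another function of $r$, so that case is included. Functions that agree almost everywhere are identified.

The overlap of rings is studied for general metrics in [15]. We need the following bound, valid for every allowed hair and proved in the Appendix.

**Lemma 2.** If $m\ge2$ and $r_m(b)\ge r_*$, then $b>b_{ph}$ and this is the last crossing of the ray.

### B. Observed intensity near the critical curve

We call a profile **regular** if it has finite one-sided limits at every point of $[2M,\infty]$ and has bounded variation in some neighborhood of $r_{ph}$. Jumps are allowed, and every profile of bounded variation is regular.

Put $\mathcal F(\tau)=F(\rho(\tau))$ for $\tau>0$ and $\mathcal F(\tau)=0$ for $\tau\le0$. We fold this function with period $\pi$:

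$$
P(\tau)=\sum_{j\in\mathbb Z}\big[\mathcal F(\tau+j\pi)-\mathcal F(j\pi)\big]-\frac{\tau}{\pi}\mathcal F(\infty),
\qquad
P_k=\frac1\pi\int_0^\pi P(\tau)e^{-2ik\tau}d\tau . \tag{9}
$$

For a regular profile the series converges locally uniformly. Telescoping shows that $P(\tau+\pi)=P(\tau)$.

From the image alone we form, for $b_0>0$ and real $\omega\ne0$,

$$
A(b_0,\omega)=\lim_{\sigma\downarrow0}\ \sigma\int_0^\delta\epsilon^{\sigma+i\omega-1}\,I\big(b_0(1+\epsilon)\big)\,d\epsilon . \tag{10}
$$

The limit does not depend on the small number $\delta>0$. It measures the amplitude of the oscillation $\epsilon^{-i\omega}$ just outside the circle $b=b_0$.

**Proposition 3.** For a regular profile, the limit (10) exists. It vanishes unless $b_0=b_{ph}$ and $\omega=2k/\lambda$ for an integer $k\neq0$, in which case

$$
A(b_{ph},2k/\lambda)=(-1)^ke^{2ik\Theta_0}P_k . \tag{11}
$$

*Proof.* Write $s=\sigma+i\omega$. If $b_0\ne b_{ph}$, the sum (8) is finite near $b_0$, so $I$ has a right limit there. Since $\sigma\delta^s/s\to0$, we get $A=0$.

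Now let $b_0=b_{ph}$. Rays with $b>b_{ph}$ stay outside the photon sphere, so only the values of $F$ there matter.

*Step profiles.* Let $F=1$ for $r\le a$ and $F=0$ otherwise, where $r_{ph}<a\le\infty$. For $b>b_{ph}$, the intensity is the number of $m$ with $b_m(a)\ge b$. With $\epsilon_m(a)=b_m(a)/b_{ph}-1$, the expression in (10) is

$$
\frac\sigma s\sum_{m:\ \epsilon_m(a)>0}\min\{\epsilon_m(a),\delta\}^s . \tag{12}
$$

Since $r_m(b_{ph})\downarrow r_{ph}$, the numbers $\epsilon_m(a)$ are eventually positive, and they tend to zero. The incoming leg of the ray $b_m(a)$ reaches $a$ at the angle $\tau(a)+o(1)$. For large $m$ the $m$-th crossing therefore lies on the outgoing leg, and $\Theta(b_m(a))=\phi_m+\tau(a)+o(1)$. By (7),

$$
\ln\epsilon_m(a)=-\lambda\,[\phi_m+\tau(a)-\Theta_0]+o(1). \tag{13}
$$

Neither the $o(1)$ terms nor any finite set of $m$ affects the limit of (12). We also have

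$$
\sum_{m\ge1}e^{-s\lambda\phi_m}=\frac1{2\sinh(s\gamma/2)} .
$$

Hence the limit is zero unless $\omega\gamma=2\pi k$. In that case it equals $(-1)^ke^{2ik\Theta_0}e^{-2ik\tau(a)}/(2\pi ik)$.

For this profile, $P$ is a sawtooth with a unit upward jump at $\tau(a)$. Thus $P_k=e^{-2ik\tau(a)}/(2\pi ik)$, which proves (11).

*Profiles of bounded variation.* Such a profile is a superposition of steps with respect to a finite signed measure in $a$. Since $\epsilon_m(a)\le\epsilon_m(\infty)$, Eq. (13) with $a=\infty$ bounds (12) uniformly in $a$ and in $0<\sigma\le1$. Dominated convergence gives the claim.

*Regular profiles.* On a compact interval, a function with one-sided limits is a uniform limit of step functions. So we can write $F=F_1+F_2$, where $F_1$ has bounded variation, $F_2$ vanishes in a fixed neighborhood of $r_{ph}$, and $\sup|F_2|$ is arbitrarily small.

A ray sweeps a uniformly bounded angle outside that neighborhood, in at most two arcs. The image of $F_2$ and its folded profile are therefore bounded by $C\sup|F_2|$. So are its contributions to (10) and to $P_k$, and the claim follows. ∎

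### C. Recovering the mass, the hair and the emission

We call a regular profile **nonresonant** if the integers $k\ge1$ with $P_k\ne0$ have greatest common divisor $1$. Equivalently, $P$ has no period $\pi/d$ with integer $d\ge2$.

**Theorem 4.** Let $(M,h)$ and $(\tilde M,\tilde h)$ be members of the family (1), with regular profiles $F$ and $\tilde F$. Suppose that $F$ is nonresonant, and that the two images agree for $0<b<b_{ph}(1+\delta)$ for some $\delta>0$. Then

$$
\tilde M=M,\qquad \tilde h=h,\qquad \tilde F=F .
$$

*Proof.* The two images have the same amplitudes $A(b_{ph},\omega)$. By Proposition 3, these are nonzero at $\omega=2k/\lambda$ whenever $P_k\ne0$.

Applying the proposition to the second black hole gives $\tilde b_{ph}=b_{ph}$, and $k\tilde\lambda/\lambda\in\mathbb Z$ for all such $k$. By nonresonance, $\tilde\lambda/\lambda$ is a positive integer. By (5) it is less than $2$. So $\tilde\lambda=\lambda$, and (6) gives $\tilde M=M$ and $\tilde h=h$.

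The difference $D=F-\tilde F$ is now a regular profile whose image vanishes on the given range. Let $a\ge2M$ be maximal such that $D=0$ on $(2M,a)$. Suppose $a<r_*$, so that $\beta=b_1(a)<b_{ph}$.

Rays with $b$ slightly above $\beta$ fall inward monotonically. If $\beta<b_2^-$, they cross the disk only once. Otherwise their later crossings lie below $a$, because $r_2(b)\to r_2(\beta)<r_1(\beta)=a$ as $b\downarrow\beta$. In both cases the image of $D$ equals $D(r_1(b))$. Hence $D$ vanishes slightly beyond $a$, a contradiction. Thus $D=0$ for $r<r_*$.

It follows that on $(0,\pi)$ the folded profile of $D$ is $D(\rho(\tau))$ plus a constant. By (11), all its nonconstant Fourier coefficients vanish. So $D(\rho(\tau))$ is constant on $(0,\pi)$. It is zero for $\tau>\pi/2$, and therefore $D=0$ everywhere. ∎

The proof gives a reconstruction procedure:

1. The circle on which $A$ is nonzero gives $b_{ph}$.
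2. The frequencies present there generate the group $(2/\lambda)\mathbb Z$. Eq. (6) then gives the metric.
3. For $r<r_*$, the profile follows from the recursion $F(r_1(b))=I(b)-\sum_{m\ge2}F(r_m(b))$, working outward in $b<b_{ph}$.
4. For $r>r_*$, it follows from (9) and (11).

An unknown distance only rescales $b$. It leaves $h/M$ and the mass-to-distance ratio determined.

**Proposition 5.** A regular profile is nonresonant in each of the following cases.

(a) $P_1\ne0$. This fails only on a subspace of real codimension two.

(b) $F$ is nonzero and vanishes for $r<r_*$.

(c) $F$ has exactly one jump in $(r_{ph},\infty)$ and tends to zero at infinity.

(d) The restriction of $F$ to $r>r_{ph}$ is nonzero and extends analytically to a neighborhood of $[r_{ph},\infty)$.

*Proof.* Case (a) is immediate. In case (b), $P$ is nonconstant but is constant on $(\pi/2,\pi)$. In case (c), $P$ has exactly one jump in each interval of length $\pi$. Either property excludes a period $\pi/d$ with $d\ge2$.

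In case (d), note that $\tau+\lambda^{-1}\ln(1-z)$ is analytic at $z=1$. For large $\tau$, therefore, $\mathcal F$ is a convergent power series in $e^{-\lambda\tau}$. The terms $j\ge1$ of (9) then sum to an analytic function on $(-\pi,\pi)$. On this interval, $P=\mathcal F+\text{analytic}$.

A period $\pi/d$ would make $P$, and hence $\mathcal F$, analytic at $0$. Since $\mathcal F$ vanishes for $\tau<0$, it would vanish identically, contrary to assumption. ∎

All three profiles of [6] have bounded variation. The first starts abruptly at the innermost stable circular orbit and satisfies (c). The other two satisfy (d). So for every allowed $h$, none of their images can be reproduced with a different mass or hair by any regular profile.

**Corollary 6.** Let $I$ be the image of $(M,h,F)$, with $F$ nonresonant. Let $I_n$ be images of $(M_n,h_n,F_n)$, where $M_n$ stays in a compact subset of $(0,\infty)$ and $\sup|F_n|+\operatorname{Var}F_n$ is bounded. If $I_n\to I$ in $L^1_{loc}$, then $M_n\to M$ and $h_n\to h$.

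*Proof.* Write $F_n$, as a function of $r/M_n$, as the difference of two uniformly bounded monotone functions. By Helly's theorem, any subsequence has a further subsequence along which these functions converge pointwise, $(M_n,h_n)$ converges, and $I_n\to I$ almost everywhere.

For all but countably many $b$, the limiting ray has finitely many crossings. They depend continuously on $(M,h)$ and lie at continuity points of the limiting monotone functions. So the limiting black hole, with its limiting profile of bounded variation, has image $I$. By Theorem 4, its parameters are $(M,h)$. ∎

### D. Two black holes with the same image

We now drop regularity. The idea is to add the rings of each black hole to the direct emission of the other, and to repeat this for the new rings so created. Lemma 2 ensures that the additions never pile up.

**Theorem 7.** Take any two members of the family (1) with the same $b_{ph}$. For example, take a hairy black hole and the Schwarzschild black hole of mass $b_{ph}/3\sqrt3$. Let $B=\max(b_2^+,\tilde b_2^+)$, and let $S\ge0$ be any nonzero bounded Borel function that vanishes for $b\le B$.

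(i) There are profiles with $0\le F,\tilde F\le\sup S$, vanishing for $r\le r_*$ and $r\le\tilde r_*$ respectively, such that

$$
I(b)=\tilde I(b)\quad\text{for every }b,\qquad I(b)=S(b)\quad\text{for }b>B .
$$

(ii) Suppose $S$ is smooth with compact support in $(B,\infty)$, and let $\alpha>0$. There are smooth, compactly supported, nonresonant profiles with the same bounds, whose images equal $S$ for $b>B$ and coincide outside a set of area less than $\alpha$.

*Proof.* For a profile vanishing on $r\le r_*$, the image vanishes for $b\le b_{ph}$. Such a profile is specified by its direct image $G(b)=F(r_1(b))$, which can be any function on $(b_{ph},\infty)$.

For $m\ge2$, the map $b_1\circ r_m$ is an analytic diffeomorphism from

$$
J_m=\big(b_m(r_*),\,b_m^+\big)\subset(b_{ph},B)
$$

onto $(b_{ph},\infty)$. By Lemma 2, the intervals $J_m$ are disjoint. These maps therefore combine into a single map $\psi$ on $J=\bigcup_{m\ge2}J_m$. Eq. (8) becomes

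$$
I=G+KG,\qquad (KG)(b)=\begin{cases}G(\psi(b)),&b\in J,\\0,&b\notin J.\end{cases} \tag{14}
$$

Define $\tilde\psi$ and $\tilde K$ in the same way for the second black hole, and set

$$
\begin{aligned}
G&=S+\tilde KS+\tilde KKS+\tilde KK\tilde KS+\cdots,\\
\tilde G&=S+KS+K\tilde KS+K\tilde KKS+\cdots .
\end{aligned} \tag{15}
$$

The successive terms of $G(b)$ are the values of $S$ along the sequence $b,\ \tilde\psi(b),\ \psi\tilde\psi(b),\dots$, and they vanish once the sequence is undefined. A nonzero term requires a point beyond $B$. Neither map is defined there, so the sequence stops at that point.

Thus at most one term is nonzero at each $b$, and $0\le G\le\sup S$. The same holds for $\tilde G$. From (15) we have $G=S+\tilde K\tilde G$ and $\tilde G=S+KG$. Therefore

$$
I=G+KG=S+KG+\tilde K\tilde G=\tilde G+\tilde K\tilde G=\tilde I .
$$

Both $KG$ and $\tilde K\tilde G$ vanish for $b>B$. This proves (i).

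For (ii), split each term of (15) according to the branches of $\psi$ and $\tilde\psi$. This writes $G$ and $\tilde G$ as countable sums of smooth bumps. Each bump is $S$ composed with a diffeomorphism, and has compact support in $(b_{ph},\infty)$.

Keep the first $N$ bumps of each sum, including $S$ itself. The resulting profiles are smooth, and they are nonresonant by Proposition 5(b). At any given $b$, at most two bumps contribute to each image. Hence the sets on which the truncated images differ from $I$ lie in $b\le B$ and decrease to the empty set as $N\to\infty$. Their areas tend to zero. ∎

Since $f$ is increasing and $f(r_*)>0$, the emissivities $I_{em}=F/f^2$ are also bounded. The profiles in (i) vanish near the photon sphere. They escape Theorem 4 because they lack one-sided limits: for smooth $S$ of compact support, bumps of fixed height accumulate at $r_*$.

For disks confined to $r\ge r_*$, no genericity assumption is involved. If two such nonzero profiles have one-sided limits and the same image, then the black holes are the same. If the profiles are only bounded, every pair of values of $h/M$ can give the same image.

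In (ii), the absolute difference of the two images has total flux at most $2\alpha\sup S$. This also bounds the difference of their interferometric visibilities on every baseline. Each of the two smooth images determines its own black hole, yet no measurement with a fixed error in flux can separate all such pairs. The bound on the variation in Corollary 6 therefore cannot be omitted.

## IV. Images from static spherical accretion with unknown emissivity

For a static, optically thin spherical flow with emissivity $j(r)$, the intensity used in [6] is

$$
I(b)=\int f^2j\,dl_{prop}=\int\frac{f^{3/2}j\,|dr|}{\sqrt{1-b^2V}}, \tag{16}
$$

integrated along the ray. There are no discrete crossings in this case, and an elementary change of variables shows that regularity does not help.

**Proposition 8.** Take two members of the family (1) with the same $b_{ph}$. Every image (16) of the first is also an image of the second. If $j$ is positive and analytic outside the horizon, so is the corresponding $\tilde j$.

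*Proof.* The potential $V$ vanishes at the horizon and at infinity. Its only critical point in between is a nondegenerate maximum. Hence $\xi(r)=\operatorname{sgn}(r-r_{ph})\,(b_{ph}^{-2}-V)^{1/2}$ is an analytic diffeomorphism from $(2M,\infty)$ onto $(-1/b_{ph},1/b_{ph})$.

The map $\chi=\tilde\xi^{-1}\circ\xi$ satisfies $\tilde V\circ\chi=V$. It therefore matches the radial ranges of rays with equal $b$. Set

$$
\tilde j(\chi(r))=\frac{r^3\,j(r)}{\chi(r)^3\,\chi_r(r)} .
$$

Since $f=r^2V$, we have $\tilde f^{3/2}\tilde j\,d\chi=f^{3/2}j\,dr$. The two integrals (16) are equal. ∎

In particular, each static image computed in [6] with $j\propto r^{-2}$ is exactly a Schwarzschild image, for another mass and another positive analytic emissivity.

## V. Conclusion and discussion

We have studied what one image of the Horndeski hairy black hole reveals when neither the mass nor the emission is prescribed. For a face-on thin disk, the total intensity oscillates log-periodically at the critical curve, at frequencies fixed by the geometry alone. For regular nonresonant profiles, this determines the mass and the hair, and then the whole profile. The distinguishability found numerically in [6] for three disk models thus holds against every regular competing profile.

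Some assumption about the emission is unavoidable. Bounded disks can hide the hair exactly, and smooth disks can hide it to any prescribed accuracy in flux. Static spherical flows hide it even with analytic emissivities.

The proof of Proposition 3 uses only Eq. (7) and the conclusions of Lemma 1, so it applies to other static spherical metrics with those properties. If two such metrics give the same image with nonresonant profiles, they have the same $b_{ph}$ and the same $\gamma$.

Our results concern an idealized setting: an axisymmetric, optically thin disk seen exactly face-on. Theorem 4 uses arbitrarily fine resolution near the critical curve, and Corollary 6 gives no rate of convergence. The disks of Theorem 7 are finely tuned. They show what an image cannot establish by itself, and we do not propose them as astrophysical models. We have not decided whether two different black holes can share an image when both profiles are regular and resonant.

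## Appendix: Proof of Lemma 2

For $b\le b_{ph}$ and $m\ge2$ we have $r_m(b)<r_1(b)\le r_*$, so only $b>b_{ph}$ needs attention. Put $z_*=r_{ph}/r_*$. On $(0,1]$, the function $g=z(1-\kappa\ln z)$ is increasing and concave in $z$, and nondecreasing in $\kappa$. We prove two estimates.

**1. If $b>b_{ph}$ and $\Theta(b)>5\pi/2$, then $g(z(\pi))>21/25$.**

Let $L=5\pi/4$. On $[0,L]$ the function $z(\phi)$ is increasing and concave, and hence so is $g(z(\phi))$. With $\zeta=\sin(2\phi/5)$, Eq. (3) gives

$$
\zeta'^2-(1-g)\zeta^2=\left(\zeta'-\frac{\zeta z'}z\right)^2+\left(\frac{\zeta^2z'}z\right)' .
$$

Integrate over $[0,L]$. The boundary term vanishes at $0$ and is positive at $L$. Also $\int_0^L\zeta'^2=\frac4{25}\int_0^L\zeta^2$. So the mean of $g$ with weight $\zeta^2$ is at least $21/25$.

The mean of $\phi$ with the same weight is

$$
\bar\phi=L\left(\frac12+\frac2{\pi^2}\right)=\frac{5\pi}8+\frac5{2\pi}<\pi .
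$$

Jensen's inequality gives $g(z(\pi))>g(z(\bar\phi))\ge21/25$.

**2. We have $g(z_*)<21/25$.**

Along the critical ray,

$$
z'^2=2\int_z^1x(1-x)\left[1+\kappa\,\frac{x\ln x}{1-x}\right]dx .
$$

The bracket is nonincreasing in $x$. Its mean over $(z,1)$ with weight $x(1-x)$ is therefore at most its mean over $(0,1)$, which is $3W(1)=1-2\kappa/3$. Hence

$$
z'\le\sqrt{1-2\kappa/3}\;(1-z)\sqrt{(1+2z)/3}.
$$

For $\kappa=0$ this is an equality, with solution

$$
Z(\phi)=1-\frac{6Y}{(1+Y)^2},\qquad Y=(2+\sqrt3)\,e^{\phi}.
$$

By comparison, $z_*\le Z\big(\tfrac\pi2\sqrt{1-2\kappa/3}\big)$. The closed form gives $Z(\pi/2)<0.701$ and $Z(2\pi/5)<0.61$. There are two cases.

- For $0\le\kappa\le0.54$, we have $z_*<0.701$. So $g(z_*)<0.701\,(1-0.54\ln0.701)<0.836$.
- For $0.54\le\kappa<0.75$, we have $\sqrt{1-2\kappa/3}\le4/5$ and $z_*<0.61$. So $g(z_*)<0.61\,(1-0.75\ln0.61)<0.837$.

Both bounds are below $21/25=0.84$.

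Now suppose that a crossing with $m\ge2$ is not the last one. Then $\Theta>\phi_m+\pi\ge5\pi/2$ and $\pi<\phi_m<\Theta-\pi$. The function $z(\phi)$ is symmetric about $\Theta/2$ and increases up to that point. The two estimates give $z(\phi_m)\ge z(\pi)>z_*$, that is, $r_m(b)<r_*$. ∎
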